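\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}

\begin{document}

\begin{center}
{\Large\bf A pointwise proof of singular reduction\\[.5ex] for implicit Hamiltonian systems}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Blankenstein and Ratiu on the reduction of an implicit Hamiltonian system at a singular value of the momentum map. The reduced structure is computed one tangent space at a time. No regular reduction theorem or symplectic stratification theorem is used, and the dimension of the orbits may vary.
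\end{abstract}

\noindent{\bf keywords:} Dirac structures, momentum maps, singular reduction, orbit types

{\footnotesize\tableofcontents}

\section{Introduction}

Let a Lie group $G$ act properly on a symplectic manifold, with equivariant momentum map $P$. For a free action, $M_0=P^{-1}(0)/G$ is again a symplectic manifold \cite{MW}. In general $M_0$ is singular, but its smooth functions still form a Poisson algebra \cite{ACG}. Moreover, it splits by orbit type into symplectic manifolds, called pieces, which the reduced dynamics preserves \cite{SL,BL}.

Systems with constraints are described by Dirac structures \cite{C}, and their regular reduction was worked out in \cite{BvdS}. Blankenstein and Ratiu \cite{BR} treated singular values, for Dirac structures built from a bracket and a distribution $\Delta$. Their theorem has four parts:
\begin{itemize}
\item[(a)] the bracket and $\Delta$ descend to a topological Dirac structure $\D_0$ on $M_0$;
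\item[(b)] projectable solutions descend to solutions of the reduced system;
\item[(c)] in the regular case, $\D_0$ is the regular reduced Dirac structure;
\item[(d)] for a proper action and a nondegenerate bracket, the reduced system restricts to a regular reduced system on each piece, and its solutions do not change piece.
\end{itemize}
These are Section 4 and Propositions 22, 27 and 29 of \cite{BR}; all such numbers refer to the arXiv version. The proof there takes projectable frames of $\Delta$ from a theorem of control theory \cite{NvdS}. It also uses the two-step reduction of \cite{BvdS}, the symplectic stratification theory, and a lift of the Lagrange multipliers to invariant functions. Later work of Jotz, Ratiu and \'Sniatycki \cite{JRS} and of Jotz and Ratiu \cite{JR} puts Dirac structures on the strata of the full orbit space $M/G$, by averaging sections over isotropy groups.

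Our aim is to prove (a)--(d) directly. We push forward single vectors of $\Delta$ instead of frames. Parts (a) and (b) then follow from conservation of $P$. One dimension count identifies the reduced structure in both (c) and (d). The pieces are obtained from the slice theorem and the implicit function theorem, and Gronwall's inequality keeps solutions inside them. Nothing more is needed when $\Delta$ has the invariant frames used in \cite{BR}.

Two points in \cite{BR} need care. First, those frames do not always exist (Example \ref{ex:frames}). To obtain (d) in that case too, we show that every derivation on $M_0$ is tangent to the pieces. Only this step uses a deeper result, Schwarz's theorem on smooth invariants. Second, \cite{BR} has two definitions of a momentum map, and with the weaker one the reduced bracket need not exist. We use the stronger one, which \cite{BR} assumes for (d), and return to the weaker one in Remark \ref{rem:weak}.

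Several ingredients are borrowed. The descent of the bracket is the argument of \cite{ACG}. Averaging over the isotropy group is used as in \cite{JR,JRS}. The pointwise description of regular reduction goes back to \cite{C}; see \cite{AAFM} for a recent account. Our local model is a weak form of the symplectic slice used in \cite{SL,BL}. The statement on derivations is an analogue of a fact about orbit spaces due to Bierstone and Schwarz \cite{Bi,S80}: tangency to the strata of codimension one forces tangency to all strata. Integrating a derivation in a Euclidean chart is the method of \cite{Sn,KL}.

Section \ref{sec:ihs} fixes the setting. Section \ref{sec:red} proves (a) and (c), and Section \ref{sec:dyn} proves (b). Section \ref{sec:orb} proves (d) and collects the results in Theorem \ref{main}.

\section{Implicit Hamiltonian systems and symmetries}\label{sec:ihs}

Manifolds are Hausdorff and second countable, and their components may differ in dimension. Let $J:T^*M\to TM$ be a skew-symmetric bundle map and $\Delta\subset TM$ a subbundle, with annihilator $\Delta^\circ$. Put $X_h=J\,dh$ and $\{f,h\}=df(X_h)$. The Jacobi identity is not required. The spaces
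\begin{equation}\label{D}
\D(x)=\{(J\alpha+z,\alpha)\mid \alpha\in\Delta^\circ(x),\ z\in\Delta(x)\}
\end{equation}
have dimension $\dim M$ and are isotropic for the pairing $\alpha(v')+\alpha'(v)$ of $(v,\alpha)$ with $(v',\alpha')$. So they are maximal isotropic, that is, they form a \emph{Dirac structure}. Given $H\in C^\infty(M)$, a \emph{solution} of $(M,\D,H)$ is a smooth curve, defined on an interval, with $(\dot x,dH)\in\D$. Equivalently,
\begin{equation}\label{sol}
\dot x-X_H\in\Delta,\qquad dH\in\Delta^\circ\qquad\text{along the curve.}
\end{equation}

Throughout, a Lie group $G$ with Lie algebra $\g$ acts on $M$ and preserves $J$, $\Delta$ and $H$. We are given an equivariant map $P:M\to\g^*$ whose components satisfy
\begin{equation}\label{mom}
J\,dP_\xi=\xi_M,\qquad dP_\xi\in\Delta^\circ\qquad(\xi\in\g).
\end{equation}
Write $V(x)=\{\xi_M(x)\mid\xi\in\g\}$ and $N=P^{-1}(0)$, and let $\pi:N\to M_0=N/G$ be the quotient map. An invariant function $f\in C^\infty(M)^G$ induces a function $f_0$ on $M_0$. The functions so obtained form the algebra $C^\infty(M_0)$.

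Suppose that $Z\subset N$ is an invariant submanifold of $M$ and that $\pi:Z\to S=\pi(Z)$ is a submersion onto a manifold. The \emph{regular reduction} of $\D$ to $S$ has, at $y=\pi(x)$, the fiber
\begin{equation}\label{reg}
\D^{\rm reg}(y)=\{(T\pi\,v,\beta)\mid (v,\alpha)\in\D(x),\ v\in T_xZ,\ \alpha|_{T_xZ}=\beta\circ T\pi\}.
\end{equation}
This space is isotropic because $\D(x)$ is. In \cite{BvdS,BR} the regular reduction is defined through local sections, under constant rank assumptions. Those sections take values in \eqref{reg} and span a maximal isotropic space, so the two definitions agree.

For proper actions we use the \emph{slice theorem} \cite{P,DK}. It says that $K=G_x$ is compact, and that $x$ lies in a $K$-invariant submanifold $\Sigma$ for which $G\times_K\Sigma\to M$ is a diffeomorphism onto an open set. In particular $T_xM=V(x)\oplus T_x\Sigma$, and $G_b\subset K$ for $b\in\Sigma$. Also, a compactly supported $K$-invariant function on $\Sigma$, or section of $\Delta|_\Sigma$, extends to a $G$-invariant one on $M$.

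\section{Singular reduction}\label{sec:red}

Call a local vector field $X$ \emph{conservative} if $X[P_\xi]=0$ for all $\xi$. By \eqref{mom}, every section of $\Delta$ is conservative. So is $X_h$ for invariant $h$, since $dP_\xi(J\,dh)=-dh(\xi_M)=0$. The flow of a conservative field preserves $N$. Hence
\begin{equation}\label{key}
X[f]|_N\ \text{ depends only on }f|_N\qquad\text{if $X$ is conservative.}
\end{equation}

Taking $X=X_h$ and using skew-symmetry, we see that $\{f_0,h_0\}_0:=\{f,h\}_0$, the function induced by $\{f,h\}$, is well defined. This bracket on $C^\infty(M_0)$ inherits skew-symmetry and the Leibniz rule.

Next let $v$ be the value of a conservative field at $x\in N$. By \eqref{key}, the formula $(\pi_*v)[f_0]=df(v)$ defines a derivation of $C^\infty(M_0)$ at the point $y=\pi(x)$. Put
\begin{equation}\label{hat}
\hat\Delta(y)=\pi_*\Delta(x).
\end{equation}
Since $\Delta$ and $f$ are invariant, this does not depend on the choice of $x$ in its orbit. Any frame of $\Delta$ spans $\Delta(x)$. So whenever the projectable frames of \cite{BR} exist, \eqref{hat} is the space spanned by the values of their projections.

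Suppose the action is proper, and let $\bar z$ be the average of $z\in\Delta(x)$ over $K=G_x$. Then $\bar z\in\Delta(x)^K$, and $\pi_*\bar z=\pi_*z$ because $df(x)$ is $K$-invariant. Extend $\bar z$ to a compactly supported section of $\Delta|_\Sigma$ and average over $K$. The result extends to an invariant section of $\Delta$ with value $\bar z$ at $x$. By \eqref{key}, this section induces a derivation of $C^\infty(M_0)$. We have proved:

\begin{proposition}\label{prop:a}
The \emph{topological Dirac structure} $\D_0=(\{\cdot,\cdot\}_0,\hat\Delta)$ is well defined. If the action is proper, every vector of $\Delta(x)^{G_x}$ extends to an invariant section of $\Delta$, and $\hat\Delta(y)=\pi_*\bigl(\Delta(x)^{G_x}\bigr)$ consists of the values at $y$ of the derivations induced by invariant sections.
\end{proposition}

\paragraph{Restriction to a manifold.}
Let $S\subset M_0$ and $Z=\pi^{-1}(S)$ satisfy two conditions.
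\begin{itemize}
\item[(R1)] $Z$ is a submanifold of $M$, the subspace $S$ is a manifold, and $\pi:Z\to S$ is a submersion. Near each of its points, $S$ has coordinates that are restrictions of elements of $C^\infty(M_0)$.
\item[(R2)] For $x\in Z$, we have $X_f(x)\in T_xZ$ for all invariant $f$, and $\hat\Delta(\pi(x))=\pi_*(\Delta(x)\cap T_xZ)$.
\end{itemize}
By (R1), we may regard $T_yS$ as a space of derivations of $C^\infty(M_0)$ at $y$, and then $\pi_*=T\pi$ on $T_xZ$. By (R2), we have $\hat\Delta(y)\subset T_yS$ and
\[
\{f_0,h_0\}_0(y)=d(f_0|_S)\bigl(T\pi\,X_h(x)\bigr).
\]
By skew-symmetry, the left side depends only on the differentials of $f_0|_S$ and $h_0|_S$ at $y$. So the bracket restricts to a skew-symmetric map $J_S:T^*S\to TS$ with $J_S\,d(h_0|_S)=T\pi\,X_h$. This map is smooth in the coordinates of (R1). The \emph{restriction} $\D_S$ of $\D_0$ to $S$ is defined by \eqref{D}, with $J_S$ and $\hat\Delta$ in place of $J$ and $\Delta$. Its fibers are maximal isotropic, and it is smooth if $\hat\Delta|_S$ is a subbundle.

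Take any element $(J_S\beta+T\pi\,z,\beta)$ of $\D_S(y)$, where $z\in\Delta(x)\cap T_xZ$ and $\beta$ annihilates $\hat\Delta(y)$. Write $\beta=d(f_0|_S)(y)$. Then $df(x)$ annihilates $\Delta(x)$ by \eqref{hat}, so
\[
\bigl(X_f(x)+z,\ df(x)\bigr)\in\D(x).
\]
This pair shows that our element lies in $\D^{\rm reg}(y)$. Thus the maximal isotropic space $\D_S(y)$ is contained in the isotropic space $\D^{\rm reg}(y)$, and they are equal.

\begin{proposition}\label{prop:restr}
Under {\rm(R1)} and {\rm(R2)}, the restriction $\D_S$ of $\D_0$ is the regular reduction of $\D$ to $S$.
\end{proposition}

\paragraph{Regular reduction.}
Let $0$ be a regular value of $P$, and let $G$ act \emph{regularly}, meaning that $M\to M/G$ is a submersion onto a manifold. Then $M_0$ is a closed submanifold of $M/G$ with preimage $N$. This gives (R1) for $S=M_0$. Conservative fields are tangent to $N$, which gives (R2). So $\D_0$ is the regular reduction of $\D$. The kernel of $T\pi:\Delta(x)\to T_yM_0$ is $(\Delta\cap V)(x)$. Hence $\hat\Delta$ is a subbundle if $\Delta\cap V$ has locally constant rank along $N$, as it has under the assumptions of \cite{BR}.

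\section{Singular dynamics}\label{sec:dyn}

A continuous curve $\gamma$ in $M_0$ is \emph{smooth} if every $f_0\circ\gamma$ is smooth. Its velocity is the point derivation $\dot\gamma(t):f_0\mapsto (f_0\circ\gamma)'(t)$. It is an \emph{integral curve} of a derivation $\hat X$ of $C^\infty(M_0)$ if $\dot\gamma(t)=\hat X(\gamma(t))$ for all $t$.

\begin{definition}[\cite{BR}]
A \emph{solution} of $(M_0,\D_0,H_0)$ is an integral curve $\gamma$ of some derivation such that, along $\gamma$,
\begin{equation}\label{sol0}
\dot\gamma-\{\cdot,H_0\}_0\in\hat\Delta,\qquad \hat z[H_0]=0\ \text{ for all }\hat z\in\hat\Delta .
\end{equation}
A solution of $(M,\D,H)$ is \emph{projectable} if it is an integral curve of a vector field $X$ for which there is a derivation $\hat X$ with $X[f]=\hat X[f_0]\circ\pi$ on $N$, for all invariant $f$.
\end{definition}

Let $x(t)$ be a solution with $x(0)\in N$. Isotropy of $\D$ gives $dP_\xi(\dot x)=-dH(\xi_M)=0$, so $x(t)$ stays in $N$. Put $\gamma=\pi\circ x$. Then $\dot\gamma[f_0]=df(\dot x)$, so evaluating \eqref{sol} on invariant functions gives \eqref{sol0}. If $x(t)$ is projectable, the same formula gives $\dot\gamma=\hat X(\gamma)$.

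If a solution $\gamma$ lies in a set $S$ satisfying (R1) and (R2), it is smooth in the coordinates of (R1). In that case \eqref{sol0} says exactly that $(\dot\gamma,d(H_0|_S))\in\D_S$. This proves:

\begin{proposition}\label{prop:dyn}
Projectable solutions of $(M,\D,H)$ starting in $N$ project to solutions of $(M_0,\D_0,H_0)$. A solution of the latter that lies in a set $S$ satisfying {\rm(R1)} and {\rm(R2)} is a solution of $(S,\D_S,H_0|_S)$.
\end{proposition}

\begin{remark}\label{rem:weak}
Sections 4 and 5 of \cite{BR} ask only that $(\xi_M,dP_\xi)\in\D$. This does not make the bracket descend. On $T^*\R^2$, let $G=\R$ translate $q_1$, let $\Delta$ be spanned by $\partial_{q_2}$, and let $P=p_1+p_2$. The weaker condition holds and both $q_2$ and $P$ are invariant. Yet $P|_N=0$, while $\{q_2,P\}=1$.

Whenever the bracket does descend, our proofs of (a)--(c) work under the weaker condition. Sections of $\Delta$ are still conservative, and the only other point to check is that $X_f$ is tangent to $N$ in the regular case. There $N$ is locally cut out, with independent differentials, by invariant functions vanishing on $N$. Along $N$, the field $X_f$ annihilates these functions because the bracket descends.\hfill$\blacklozenge$
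\end{remark}

\section{Orbit type decomposition}\label{sec:orb}

In this section the action is proper and $J$ is nondegenerate. Define the two-form $\omega$ by $\omega(X_f,\cdot)=df$; it need not be closed. Let $M_{(K)}$ be the set of points whose isotropy group is conjugate to $K$. The nonempty sets $\pi(N\cap M_{(K)})$ partition $M_0$ and are its \emph{pieces}. Fix $x\in N$, and put $K=G_x$ and $y=\pi(x)$. Let $S$ be the piece through $y$, and let $Z=\pi^{-1}(S)$.

\paragraph{A local model.}
Choose a slice $\Sigma$ at $x$ and a $K$-invariant complement $\mathfrak m$ of the Lie algebra $\mathfrak k$ of $K$ in $\g$. For $0\ne\xi\in\mathfrak m$, the covector $dP_\xi(x)=\omega(\xi_M(x),\cdot)$ is nonzero. It vanishes on $V(x)$, since $P=0$ on the orbit, so it is nonzero on $T_x\Sigma$. By the implicit function theorem,
\[
B=\{b\in\Sigma\mid P_\xi(b)=0\text{ for all }\xi\in\mathfrak m\}
\]
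is a $K$-invariant submanifold near $x$. It contains $N\cap\Sigma$. Its tangent space at $x$ is a complement of $V(x)$ in the $\omega$-orthogonal $V(x)^\omega$, so $\omega$ is nondegenerate on $T_xB$.

Using a $K$-invariant metric, split $T_xB=E\oplus W$, where $E$ is the space of $K$-fixed vectors. Averaging over $K$ shows that $\omega(E,W)=0$, so $\omega$ is nondegenerate on $E$. After shrinking $\Sigma$, the exponential map identifies $B$ equivariantly with a ball about $0$ in $E\oplus W$. Write its points as $(e,w)$ and put $\rho=|w|^2$.

The set $U=(N\cap B)/K$ is an open neighborhood of $y$ in $M_0$. An invariant function on $B$ can be extended to $\Sigma$, averaged over $K$, cut off, and extended to $M$. So, after halving the radius of $B$,
\begin{equation}\label{fun}
C^\infty(M_0)|_U=C^\infty(E\oplus W)^K|_{N\cap B}.
\end{equation}
We use this to regard $\rho$ and the components $e_i$ of $e$ as elements of $C^\infty(M_0)$.

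For $\xi\in\mathfrak k$, the field $\xi_M$ vanishes on $B\cap E$, and therefore so does $dP_\xi$. Since $B\cap E$ is connected and contains $x$, it lies in $N$. Its points have isotropy group $K$. Every other point of $B$ has as isotropy group a proper closed subgroup of $K$. Such a subgroup has smaller dimension, or the same dimension and fewer components, so it is not conjugate to $K$. Hence
\begin{equation}\label{model}
Z\cap G\cdot\Sigma\cong G/K\times(B\cap E),\qquad S\cap U=\{\rho=0\}\cong B\cap E .
\end{equation}

\paragraph{The structure on a piece.}
By \eqref{fun} and \eqref{model}, the maps $e$ are smoothly compatible charts on $S$, and (R1) holds. The flow of an invariant conservative field preserves $N$ and all isotropy groups, so it preserves $Z$. This applies to $X_f$ and to invariant sections of $\Delta$. With Proposition \ref{prop:a}, it gives (R2). By Proposition \ref{prop:restr}, $\D_S$ is the regular reduction of $\D$ to $S$.

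Over $B\cap E$, the family $\hat\Delta$ is the image of $T\pi:\Delta^K\to TS$, whose kernel is $(\Delta\cap V)^K$. The fixed vectors of a $K$-vector bundle over $B\cap E$ form a subbundle, being the image of the averaging projection. So $\hat\Delta|_S$ is a subbundle if $\Delta\cap V$ has locally constant rank along $Z$.

Finally, $X_f(x)\in T_xZ=V(x)\oplus E$ and $\omega(V(x),E)=0$. Restricting $\omega(X_f,\cdot)=df$ to $E$ shows that $J_S(y)$ is the inverse of $\omega|_E$. Thus $J_S$ is nondegenerate, and \emph{all pieces have even dimension}.

\paragraph{Invariance of the pieces.}
Let $\gamma$ be a solution with $\gamma(t_0)=y$. It suffices to show that $\rho(\gamma(t))=0$ for $t$ near $t_0$. The orbit type is then locally constant along every solution, and hence constant.

Section 6 of \cite{BR} assumes $\Delta\cap V=0$ and works with frames of $\Delta$ that commute with $G$. In that situation
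\begin{equation}\label{frames}
\Delta(x)\cap V(x)=0\quad\text{and}\quad\Delta(x)^K=\Delta(x),
\end{equation}
and a direct estimate is enough. By Proposition \ref{prop:a}, a basis of $\Delta(x)$ extends to invariant sections $X_1,\dots,X_m$, which form a frame near the orbit of $x$. By \eqref{sol0}, there are numbers $c_j(t)$ such that, for $t$ near $t_0$,
\[
\dot\gamma(t)=\pi_*\Bigl(X_H+\sum_j c_j(t)X_j\Bigr).
\]
Apply this equation to $e$. The vectors $X_j[e]\in E$ are independent at $x$ by \eqref{frames}, so the $c_j$ are bounded near $t_0$.

Now let $X$ be $X_H$ or one of the $X_j$. The $K$-invariant function $X[\rho]$ on $B$ vanishes at $w=0$, because $X$ is tangent to $Z$. Its derivative in $w$ vanishes there too, because $W$ has no nonzero invariant linear form. So $|X[\rho]|\le C\rho$ near $0$. Consequently $|(\rho\circ\gamma)'|\le C'\,\rho\circ\gamma$ near $t_0$, and Gronwall's inequality gives $\rho\circ\gamma=0$ there. This completes the proof of (d) whenever the frames of \cite{BR} exist.

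\begin{example}\label{ex:frames}
They need not exist, even if $G$ is connected, $V$ has constant rank and $\Delta\cap V=0$. Let $M$ be the quotient of $T^*S^1\times T^*\R$ by $(\theta,p_\theta,q,p)\mapsto(\theta+\pi,p_\theta,-q,-p)$. Let $G=S^1$ translate $\theta$, let $P=p_\theta$, and let $\Delta$ be spanned by $\partial_q$. Near a point of $N$ with $q=p=0$, a nowhere zero section $a\,\partial_q$ sends the invariant function $q^2$ to $2aq$. This has opposite signs at the points $(\theta,0,\pm q,0)$, which lie in one orbit. So the section does not project.\hfill$\lozenge$
\end{example}

\paragraph{Invariance without frames.}
To cover all cases, we show that every derivation $\hat X$ of $C^\infty(M_0)$ is tangent to the pieces. We use the theorems of Hilbert and Schwarz \cite{S75}: for a representation of a compact Lie group, the invariant polynomials have finitely many homogeneous generators, these separate orbits, and every smooth invariant function is a smooth function of them.

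Take generators $u=(u_1,\dots,u_l)$ for $W$, including $u_1=\rho$. They have degree at least two, so $|u|\le c\,u_1$ on $B$ for some $c>0$. The map $\sigma=(e,u)$ is proper. It therefore identifies $U$ with a closed subset of the open set $\Omega\subset E\times\R^l$ on which $|e|^2+u_1$ is less than the squared radius of $B$. Under this identification $y=0$ and $S\cap U=\Omega\cap E$. By \eqref{fun} and Schwarz's theorem, the elements of $C^\infty(M_0)|_U$ are the restrictions of smooth functions on $E\times\R^l$. By (R1), each piece then meets $U$ in a submanifold of $\Omega$.

Derivations are local operators, since $M_0$ has smooth bump functions. Choose a smooth vector field $X$ on $\Omega$ whose components restrict to $\hat X[e_i]$ and $\hat X[u_j]$ on $U$. Hadamard's lemma and the Leibniz rule give $\hat X[F|_U]=X[F]|_U$ for smooth $F$. So $\hat X$ is tangent to a piece at a point of $U$ exactly when $X$ is.

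Suppose tangency fails somewhere. Among the points of failure, choose $y$ so that $K$ has least dimension and then fewest components. Then $X(0)\notin E$, while $X$ is tangent to the pieces throughout $U\setminus S$. A trajectory through a point of $U\setminus S$ thus stays in its piece for a short time. As $U$ is closed in $\Omega$, it stays in $U\setminus S$ until it meets $S$ or leaves $\Omega$.

The linear forms $\lambda(u)$ close to $u_1$ are positive on $U\setminus S$, and they span the dual of $\R^l$. So one of them has $X[\lambda](0)\ne0$. Replacing $\hat X$ by $-\hat X$ if necessary, we have $X[\lambda]<0$ near $0$. A trajectory starting in $U\setminus S$ near $0$ then reaches $\{\lambda=0\}$ in a short time, so it must meet $S$. Hence, near $0$, the set $U$ lies in the manifold of dimension $\dim E+1$ swept out from $E$ by the flow of $X$.

There are points of $U\setminus S$ arbitrarily close to $0$. Otherwise $\lambda$ would vanish near $0$ in $U$, and locality would give $X[\lambda](0)=0$. The piece through such a point has dimension at most $\dim E+1$, by the last paragraph. On the other hand, $X$ and the fields representing the derivations $\{\cdot,e_i\}_0$ are tangent to this piece. They are independent near $0$, since the latter form a basis of $E$ at $0$ and $X(0)\notin E$. So the piece has dimension exactly $\dim E+1$. This number is odd, a contradiction.

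Thus $X$ is tangent to $\Omega\cap E$ in every such chart. If $\gamma$ is an integral curve of $\hat X$ with $\gamma(t_0)=y$, then $\sigma\circ\gamma$ is a trajectory of $X$ near $t_0$. By uniqueness for ordinary differential equations, it stays in $E$ there. We have proved:

\begin{proposition}\label{prop:der}
Every derivation of $C^\infty(M_0)$ is tangent to the pieces, and each of its integral curves lies in a single piece.
\end{proposition}

Together with Propositions \ref{prop:a}, \ref{prop:restr} and \ref{prop:dyn}, this gives the reduction theorem.

\begin{theorem}\label{main}
Let $\D$ be given by \eqref{D}. Let $G$ preserve $J$, $\Delta$ and $H$, with an equivariant momentum map satisfying \eqref{mom}.
\begin{itemize}
\item[\rm(a)] The bracket and $\Delta$ descend to the topological Dirac structure $\D_0$ on $M_0$.
\item[\rm(b)] Projectable solutions of $(M,\D,H)$ starting in $N$ project to solutions of $(M_0,\D_0,H_0)$.
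\item[\rm(c)] If $0$ is a regular value and $G$ acts regularly, then $\D_0$ is the regular reduction of $\D$ to $S=M_0$.
\item[\rm(d)] If the action is proper and $J$ is nondegenerate, then every piece $S$ is a manifold, and the restriction $\D_S$ of $\D_0$ is the regular reduction of $\D$ to $S$. Every solution of $(M_0,\D_0,H_0)$ lies in a single piece $S$ and is a solution of $(S,\D_S,H_0|_S)$.
\end{itemize}
In {\rm(c)} and {\rm(d)}, the fibers of $\D_S$ are maximal isotropic. They form a smooth Dirac structure whenever $\Delta\cap V$ has locally constant rank along $\pi^{-1}(S)$, in particular when $\Delta\cap V=0$.
\end{theorem}

\begin{remark}
Remark 28 of \cite{BR} considers degenerate $J$. Suppose that the sets $N\cap M_{(K)}$ are submanifolds and that \eqref{frames} holds on $N$. Then (d) remains true. Take $B=\Sigma$, so that $S\cap U$ is a submanifold of $E$. Conditions (R1) and (R2) follow as before, and so does the Gronwall estimate, because invariant fields are tangent to $M_{(K)}$.

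Without \eqref{frames}, the degenerate statement is false. Take $J=0$, $H=0$ and $\Delta=T\R^2$, with $G$ generated by $(a,b)\mapsto(a,-b)$. In the coordinates $a$ and $s=b^2$ on the half-plane $M_0$, the curve $(t,t^2)$ is an integral curve of $\partial_a+2a\,\partial_s$. It is a solution, and it meets both pieces.\hfill$\blacklozenge$
\end{remark}

\section{Conclusions}

The reduced structure of \cite{BR} can be computed from single vectors and from differentials of invariant functions. One inclusion of isotropic spaces then identifies it, both in the regular case and on the pieces. The theorem also gains scope. In \cite{BR}, the sum $\Delta+V$ has constant rank and, for (d), $\Delta\cap V=0$; together these force all orbits to have the same dimension. Theorem \ref{main} needs no such restriction, so it applies where the rank of the momentum map drops.

\end{document}
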